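\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{The size of the largest character sums to almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11L40. Secondary: 11M20, 11N35}
\keywords{Distribution of character sums, extreme values of Dirichlet $L$-functions, larger sieve}

\begin{abstract}
For a primitive Dirichlet character $\chi \md q$, write $M(\chi)$ for the largest absolute value of its partial sums. Granville and Soundararajan conjectured that $M(\chi)\le (e^\gamma/\pi+o(1))\sqrt q\log\log q$, and the Generalized Riemann Hypothesis is only known to give twice this bound. We prove unconditionally that, for almost all moduli $q$, the conjectured bound holds for all but $q^{o(1)}$ primitive characters. For almost all primes $q$ and every fixed $\theta\in(0,1)$, we show that the $\lceil q^\theta\rceil$-th largest value of $M(\chi)$ is $(e^\gamma/\pi)\sqrt q\,(\log\log q+\log\log\log q+O_\theta(1))$. We also obtain the conjectured constants for even characters and for $L(1,\chi)$, with $q^{o(1)}$ exceptions. We are not able to remove these last exceptions.
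\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a primitive Dirichlet character $\chi$ of conductor $q\ge3$, put
\[
M(\chi):=\max_{x}\Big|\sum_{n\le x}\chi(n)\Big|
\qquad\text{and}\qquad
m(\chi):=\frac{M(\chi)}{e^\gamma\sqrt q/\pi}.
\]
We write $\log_j$ for the $j$-fold iterated logarithm. The central problem about $m(\chi)$ is the conjecture of Granville and Soundararajan \cite{GS07} that
\begin{equation}\label{conj}
m(\chi)\le(1+o_{q\to\infty}(1))\log_2q .
\end{equation}
This would be best possible, by refinements of a theorem of Paley \cite{Pal,GS07}. The purpose of this paper is to show that, for almost every modulus, \eqref{conj} has at most $q^{o(1)}$ exceptions.

The P\'olya--Vinogradov inequality gives $m(\chi)\ll\log q$. Under the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV77} found the right order of magnitude, and the explicit form of their result in \cite{GS07} is
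\begin{equation}\label{grh}
m(\chi)\le(2+o(1))\log_2q .
\end{equation}
The same factor $2$ has separated theorem from conjecture for $L(1,\chi)$ since the work of Littlewood \cite{Lit}. It appears because GRH gives cancellation in $\sum_{p\le y}\chi(p)$ once $y>(\log q)^{2+\epsilon}$, while cancellation is expected once $y>(\log q)^{1+\epsilon}$. The recent zero-free half-plane $\mathrm{Re}(s)>7/8$ of \cite{OAI} can stand in for GRH in such arguments, at the price of a larger constant. We will not need it.

Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK} approached \eqref{conj} by counting. Let $q$ be prime, and let $\Phi_q(\tau)$ be the proportion of characters $\chi\md q$ with $m(\chi)>\tau$. Their Theorem 1.1 implies that, for an absolute constant $c\ge1$,
\begin{equation}\label{known}
\exp\Big\{-\frac{ce^\tau}{\tau}\Big\}\le\Phi_q(\tau)\le\exp\Big\{-\frac{e^\tau}{c\tau}\Big\}
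\qquad(c\le\tau\le\log_2q-c).
\end{equation}
Dong, Wang, Zhang and Zhao \cite{DWZZ} have since found an asymptotic formula for $\log\Phi_q(\tau)$ when $\tau$ and $\log_2q-\tau$ both tend to infinity. At the end of this range there are still $q^{1-o(1)}$ characters with $m(\chi)>\tau$, and these results do not tell us how large their sums are.

To state our main result, list the values of $m(\chi)$ at the non-principal characters modulo the prime $q$ in decreasing order,
\[
m_1(q)\ge m_2(q)\ge\cdots\ge m_{q-2}(q).
\]
Similarly, let $\lambda_R(q)$ be the $R$-th largest of the numbers $e^{-\gamma}|L(1,\chi)|$.

\begin{theorem}\label{main}
There is a set $\CE$ of primes, with $O(xe^{-\sqrt{\log x}})$ elements up to $x$, such that for every prime $q\notin\CE$ and every integer $R$ with $2\le R\le q/100$, we have
\[
m_R(q)=\log_2(q/R)+\log_3(q/R)+O\Big(\frac{\log q}{\log R}\Big).
\]
The same formula holds for $\lambda_R(q)$. The implied constants are absolute.
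\end{theorem}

The main term is what one obtains by extrapolating \eqref{known} to $\Phi_q(\tau)=R/q$. The error term is bounded when $R\ge q^\theta$, for any fixed $\theta>0$. It is $o(\log_2q)$ as soon as $\log R$ is large compared with $\log q/\log_2q$. In particular, we can count the characters lying beyond the predicted maximum.

\begin{cor}\label{count}
There is an absolute constant $C$ such that, for every prime $q\notin\CE$ and every $V\ge1$,
\[
\#\{\chi\md q:\ \chi\ne\chi_0,\ m(\chi)>\log_2q+\log_3q+V\}\le q^{C/V}.
\]
Thus, for fixed $\epsilon>0$, at most $q^{O_\epsilon(1/\log_2q)}$ non-principal characters modulo $q$ satisfy $m(\chi)>(1+\epsilon)\log_2q$.
\end{cor}

Indeed, if the set has $N\ge2$ elements and $q$ is large, then Theorem \ref{main} with $R=\min\{N,\lfloor q/100\rfloor\}$ gives $V\ll\log q/\log R\ll\log q/\log N$.

The new content of Theorem \ref{main} lies mainly in its upper bound. The lower bound for $\lambda_R(q)$, with $R$ a fixed power of $q$, is due to Aistleitner, Mahatab, Munsch and Peyrot \cite{AMMP}, and it holds for all large primes. For $m_R(q)$ we need to produce odd characters as well. As for upper bounds, Granville and Soundararajan state in \cite[\S7]{GS06} that, on average over primes $q$, their estimate for the distribution of $e^{-\gamma}|L(1,\chi)|$ continues up to $\log_2q+\log_3q-100$. This corresponds to $R\ge q^{1-\eta}$ for a small constant $\eta>0$.

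\subsection*{Composite moduli}
The leading constant can be obtained for general conductors, both for character sums and at the two ends of Littlewood's problem.

\begin{theorem}\label{all moduli}
Fix $\epsilon>0$. Among the $\asymp Q^2$ primitive characters $\chi$ of conductor $q\in[3,Q]$, at most $Q^{1+o(1)}$ fail to satisfy both
\[
m(\chi)\le(1+\epsilon)\log_2q
\quad\text{and}\quad
\frac{\pi^2}{6e^\gamma(1+\epsilon)\log_2q}\le|L(1,\chi)|\le e^\gamma(1+\epsilon)\log_2q .
\]
\end{theorem}

By Markov's inequality, almost every integer $q$ therefore has at most $q^{o(1)}$ exceptional primitive characters.

\subsection*{Even characters}
When $\chi$ is even, it is conjectured in \cite{GS07} that the right side of \eqref{conj} can be divided by $\sqrt3$.

\begin{theorem}\label{even}
Fix $\epsilon>0$. At most $Q^{1+o(1)}$ even non-principal characters to prime moduli $q\le Q$ satisfy $m(\chi)>(1/\sqrt3+\epsilon)\log_2q$.
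\end{theorem}

The constant is optimal. By \cite[Theorem 1.3]{BGGK}, every large prime $q$ has $q^{1-o(1)}$ even characters with $m(\chi)>(1/\sqrt3-\epsilon)\log_2q$.

\subsection*{The method and its limits}
Roughly speaking, a character violating \eqref{conj} has a sum over primes near some $y\ge(\log q)^{1+\epsilon}$ which is a fixed proportion $\delta$ of its trivial bound. The $2k$-th moment of such a sum is given by the diagonal terms as long as $y^k\le q$. For $y=(\log q)^{1+\epsilon}$ this leaves about $q^{1/(1+\epsilon)}$ possible exceptions. Averaging over $q$ with the large sieve does no better, because it squares both the admissible length and the number of characters.

We take $k$ to be about $\log q/(\epsilon\log_2q)$, so that the products of primes are far larger than $q$, and we let the off-diagonal terms dominate. The difference of two distinct products has few divisors. Hence, on average over $q$, the whole moment is hardly larger than the contribution of the principal character. An exceptional character contributes at least $\delta^{2k}=q^{-o(1)}$ times as much as the principal one, so there is room for only $q^{o(1)}$ of them. To reach the precision of Theorem \ref{main}, we use a different moment for each range of primes.

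The idea of counting divisors of differences is that of Gallagher's larger sieve \cite{Gal}. It is familiar from the study of subgroups of $(\mathbb Z/q\mathbb Z)^\times$ generated by given integers \cite{Mat,EM}, and it is used in \cite[\S4.2]{LV} to control off-diagonal terms in the resonance method.

We stress that \eqref{conj} remains open, even for almost all $q$. Our argument cannot detect a single exceptional character beside the principal one. It applies just as well to sums of $\chi(p^2)$, and for these every Legendre symbol really is an exception.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, and $\CG(\chi)$ for the Gauss sum. The letter $p$ denotes a prime. The largest and the least prime factor of $|n|$ are $P^+(n)$ and $P^-(n)$, with $P^+(\pm1)=1$. Throughout, $Q$ is sufficiently large, and
\[
\CL=\log Q,\qquad \ell=\log_2Q,\qquad z=\lceil\CL^{100}\rceil,\qquad W=Q^{2/3}.
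\]
Implied constants are absolute unless indicated otherwise. We use the prime number theorem and Mertens' estimates without comment.

\section{The structure of character sums outside a small set}

Theorems \ref{all moduli} and \ref{even} come from a more precise statement. Outside a set whose size is about the square root of the whole family, the values of $\chi$ at the primes up to $(\log Q)^{1+\epsilon}$ determine its long sums, its short sums and its $L$-value.

\begin{theorem}\label{structure}
Let $20(\log\ell)/\ell\le\epsilon\le1$ and $y=\CL^{1+\epsilon}$. Apart from at most $Q^{1+O(\log\ell/(\epsilon\ell))}$ exceptions, every primitive character $\chi$ of conductor $q\le Q$ has the following properties.
\begin{enumerate}
\item Uniformly for $\alpha\in[0,1]$,
\[
\sum_{n\le\alpha q}\chi(n)=\frac{\CG(\chi)}{2\pi i}\sum_{\substack{n\ne0\\P^+(n)\le y}}\frac{\overline\chi(n)(1-e(-n\alpha))}{n}+O\Big(\frac{\sqrt q}{\ell^2}\Big).
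\]
\item We have
\[
L(1,\chi)=\Big(1+O\Big(\frac1\ell\Big)\Big)\prod_{p\le y}\Big(1-\frac{\chi(p)}p\Big)^{-1}.
\]
\item Uniformly for $x\ge1$,
\[
\sum_{n\le x}\chi(n)=\sum_{\substack{n\le x\\P^+(n)\le y}}\chi(n)+O\Big(\frac x{\ell^2}\Big).
\]
\end{enumerate}
\end{theorem}

For example, take $\epsilon=\ell^{-1/2}$, so that there are $Q^{1+o(1)}$ exceptions. If $u>0$ is fixed and $x=(\log Q)^u$, then part (3) gives
\[
\Big|\sum_{n\le x}\chi(n)\Big|\le(\rho(u)+o(1))x,
\]
where $\rho$ is Dickman's function. This is the bound predicted in \cite{GS01}. The approximation proved there under GRH gives $\rho(u/2)$ in place of $\rho(u)$. Theorem \ref{structure} will be proved in Section \ref{sec structure}.

\section{Auxiliary results on smooth numbers and divisors}

\begin{lemma}\label{rankin}
If $100\le y\le z$ and $x\ge W$, then
\[
\sum_{\substack{n>W\\P^+(n)\le y}}\frac1n\ll\frac1\CL
\qquad\text{and}\qquad
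\#\{n\le x:P^+(n)\le y\}\ll\frac x\CL .
\]
\end{lemma}

\begin{proof}
Let $\sigma=1/\log y$. For $p\le y$ we have $p^\sigma=1+O(\log p/\log y)$, so that $\sum_{P^+(n)\le y}n^{\sigma-1}\ll\log y$. The two quantities are therefore $\ll W^{-\sigma}\log y$ and $\ll x^{1-\sigma}\log y$, respectively. Finally, $W^{-\sigma}\le e^{-\CL/(200\ell)}$.
\end{proof}

The smooth part of a character sum is controlled by the following bounds from \cite{BGGK}.

\begin{lemma}\label{smooth part}
Let $\chi$ be a character modulo $q$, $y\ge100$, $w\ge(\log y)^5$ and $\alpha\in\R$, and put
\[
T=\Big|\sum_{\substack{1\le|n|\le w\\P^+(n)\le y}}\frac{\chi(n)(1-e(n\alpha))}n\Big|.
\]
\begin{enumerate}
\item[(a)] We have $T\le2e^\gamma\log y+O(1)$.
\item[(b)] If $\chi$ is even and $q$ is a prime exceeding $\log y$, then $T\le(2e^\gamma/\sqrt3+o_{y\to\infty}(1))\log y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is contained in \cite[Corollary 3.5]{BGGK}.

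In part (b), the terms $\chi(n)/n$ cancel in pairs. Let $B=(\log y)^5$, and choose a reduced fraction $a/b$ with $b\le B$ and $|\alpha-a/b|\le1/(bB)$. By \cite[Lemma 7.1]{BGGK}, we have $T=T'+O(\log B)$, where
\[
T'=\Big|\sum_{\substack{1\le|n|\le N\\P^+(n)\le y}}\frac{\chi(n)e(na/b)}n\Big|,\qquad N=\min\{w,|b\alpha-a|^{-1}\}.
\]
By \cite[Lemma 7.2]{BGGK},
\[
T'\ll\log b+\log_2y+b^{-1/2}(\log b)^{5/2}\log y,
\]
and this is $o(\log y)$ when $b>(\log y)^{1/100}$. For smaller $b$ we have $(b,q)=1$, and \cite[Lemma 7.8]{BGGK} applies. It provides a primitive character $\xi$, of conductor $r$ say, such that $T'\ll(\log y)^{0.86}$ if $\chi\overline\xi$ is even, and $T'\le2e^\gamma r^{-1/2}\log y+O((\log y)^{0.86})$ if $\chi\overline\xi$ is odd. In the second case $\xi$ is odd, so $r\ge3$.
\end{proof}

For a set $\CQ$ of positive integers up to $Q$, define
\[
D(\CQ):=\max_{1\le n\le\exp(\CL\ell^2)}\#\{q\in\CQ:\ q\mid n\}.
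\]

\begin{lemma}\label{divisors}
If $\CQ$ consists of primes, then $D(\CQ)\le2\CL\ell^2$. In general, $D(\CQ)\le Q^{O(\log\ell/\ell)}$.
\end{lemma}

\begin{proof}
An integer $n\le\exp(\CL\ell^2)$ has at most $2\CL\ell^2$ prime factors, which proves the first claim. For the second, let $\sigma=6(\log\ell)/\ell$. The number of divisors of $n$ up to $Q$ is at most
\[
\sum_{q\mid n}(Q/q)^\sigma\le Q^\sigma\prod_{p\mid n}(1-p^{-\sigma})^{-1}.
\]
The primes $p\le\sqrt\CL$ contribute at most $(1-2^{-\sigma})^{-\sqrt\CL}\le\ell^{\sqrt\CL}$ to the product. Each larger prime has $p^{-\sigma}\le\ell^{-3}$, so together they contribute $\exp(O(\CL/\ell))$.
\end{proof}

\section{Outline of the argument and proof of the upper bound in Theorem \ref{main}}\label{sec outline}

Let $\chi$ be a primitive character of conductor $q\in(\sqrt Q,Q]$, so that $|\CG(\chi)|=\sqrt q$. P\'olya's expansion \cite[(9.19)]{MV07} states that
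\begin{equation}\label{polya}
\sum_{n\le\alpha q}\chi(n)=\frac{\CG(\chi)}{2\pi i}\sum_{1\le|n|\le W}\frac{\overline\chi(n)(1-e(-n\alpha))}n+O\Big(1+\frac{q\log q}W\Big).
\end{equation}
The error term here is $O(\sqrt q/\CL)$. By the P\'olya--Vinogradov inequality and partial summation, we also have
\begin{equation}\label{LW}
L(1,\chi)=L_W(\chi)+O(1/\CL),\qquad\text{where}\quad L_W(\chi):=\sum_{n\le W}\frac{\chi(n)}n .
\end{equation}
As in \cite{BGGK}, we measure the non-smooth terms by
\[
S_y(\chi):=\sup_{w\le W}\ \sup_{\alpha\in\R}\Big|\sum_{\substack{n\le w\\P^+(n)>y}}\frac{\chi(n)e(n\alpha)}n\Big|,
\]
and we note that $S_y(\overline\chi)=S_y(\chi)$. Let $100\le y\le z$. From \eqref{polya}, \eqref{LW} and Lemma \ref{rankin}, we obtain
\begin{equation}\label{polya smooth}
\frac{2\pi i}{\CG(\chi)}\sum_{n\le\alpha q}\chi(n)=\sum_{\substack{1\le|n|\le W\\P^+(n)\le y}}\frac{\overline\chi(n)(1-e(-n\alpha))}n+O\Big(S_y(\chi)+\frac1\CL\Big)
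\end{equation}
and
\begin{equation}\label{L smooth}
L(1,\chi)=\prod_{p\le y}\Big(1-\frac{\chi(p)}p\Big)^{-1}+O\Big(S_y(\chi)+\frac1\CL\Big).
\end{equation}
Together with Lemma \ref{smooth part}(a), these give
\begin{equation}\label{basic}
\max\{m(\chi),\,e^{-\gamma}|L(1,\chi)|\}\le\log y+O(1+S_y(\chi)).
\end{equation}

All our upper bounds thus reduce to showing that $S_y(\chi)$ is very rarely large. The next theorem does this, and it will be proved in Section \ref{sec truncation}.

\begin{theorem}\label{truncation}
There are absolute positive integers $C_1$ and $V_0$ for which the following statements hold.
\begin{enumerate}
\item[(a)] We have $S_z(\chi)\le1/\CL$ for all but at most $Q^{9/10}$ primitive characters of conductor at most $Q$.
\item[(b)] Let $\CL^{2/3}\le K\le3\CL$, $V_0\le V\le\ell$ and $y=K\ell e^V$. The number of non-principal characters to prime moduli $q\le Q$ with $S_y(\chi)>C_1V$ is at most
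\[
\CL^{C_1}\big(Q^2e^{-K}+Qe^{C_1K/V}\big).
\]
\item[(c)] Let $20\log\ell\le V\le\ell$ and $y=\CL e^V$. The number of primitive characters of conductor at most $Q$ with $S_y(\chi)>C_1/\ell^2$ is at most $Q^{1+O(\log\ell/V)}$.
\end{enumerate}
\end{theorem}

We turn to Theorem \ref{main}. It is enough to treat the primes $q\in(Q/2,Q]$ with $O(Qe^{-\sqrt\CL})$ exceptions, and then to let $Q$ run through the powers of $2$. Put
\[
\kappa=\log(q/R),
\]
so that the main term in the theorem is $\log\kappa+\log_2\kappa$.

The range $\kappa<\CL^{2/3}$ is covered by earlier work. Let $B$ be a large constant, and apply \eqref{known} with $\tau=\log\kappa+\log_2\kappa\pm B$. If $\kappa$ exceeds a constant depending on $B$, then $e^\tau/\tau$ lies between $e^{\pm B}\kappa/2$ and $2e^{\pm B}\kappa$. Hence fewer than $R$ non-principal characters exceed the upper threshold, and at least $R$ exceed the lower one. This gives $m_R(q)=\log\kappa+\log_2\kappa+O(1)$. For bounded $\kappa$, we have $0\le m_R(q)\ll1$ by monotonicity in $R$. The analogue of \eqref{known} for $e^{-\gamma}|L(1,\chi)|$ follows from \cite[Theorem 3]{GS06}, so the same reasoning applies to $\lambda_R(q)$.

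From now on we assume that
\begin{equation}\label{kappa}
\CL^{2/3}\le\kappa\le\CL,\qquad\text{so that}\qquad\log\kappa+\log_2\kappa=\log(\kappa\ell)+O(1).
\end{equation}
The lower bound in this range will be proved in Section \ref{sec lower}.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
First we discard the primes $q$ having a character which is exceptional in Theorem \ref{truncation}(a). For the remaining primes, \eqref{basic} with $y=z$ shows that
\begin{equation}\label{crude}
m_1(q),\ \lambda_1(q)\ll\ell .
\end{equation}
Next, let $K$ and $V$ be integers in the ranges of Theorem \ref{truncation}(b), and let $y=K\ell e^V$. We discard the primes $q$ for which more than
\begin{equation}\label{allowed}
Qe^{-K/2}+e^{(C_1+1)K/V}
\end{equation}
non-principal characters modulo $q$ have $S_y(\chi)>C_1V$. There are at most $\CL^{C_1}Q(e^{-K/2}+e^{-K/V})$ such primes. Since $K/V\ge\CL^{2/3}/\ell$, and there are at most $3\CL\ell$ pairs $(K,V)$, we have discarded $O(Qe^{-\sqrt\CL})$ primes in all.

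Let $q\in(Q/2,Q]$ be one of the remaining primes, and choose
\[
K=\lceil2\kappa\rceil+4,\qquad V=\max\Big\{V_0,\ \Big\lceil\frac{2(C_1+1)K}{\log R}\Big\rceil\Big\}.
\]
Then $\CL^{2/3}\le K\le3\CL$ and $V\ll\log q/\log R$. If $V>\ell$, the required bound follows from \eqref{crude}. If $V\le\ell$, then $\log R\ge K/\ell$, so $R$ is large, and \eqref{allowed} is at most $2e^{-2}R+\sqrt R<R$. Thus fewer than $R$ non-principal characters modulo $q$ have $S_y(\chi)>C_1V$. By \eqref{basic},
\[
\max\{m_R(q),\lambda_R(q)\}\le\log(K\ell e^V)+O(V)=\log(\kappa\ell)+O\Big(\frac{\log q}{\log R}\Big).
\]
In view of \eqref{kappa}, this is the claimed bound.
\end{proof}

\section{Removing the non-smooth terms from P\'olya's expansion}\label{sec truncation}

In this section we prove Theorem \ref{truncation}. The primes above $z$ are handled by the large sieve, and the difficulty lies with the primes between $y$ and $z$. For $Y<Y'$, define
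\[
U(\chi;Y,Y'):=\sup_{I}\ \sup_{\beta\in\R}\Big|\sum_{p\in I}\frac{\chi(p)e(p\beta)}p\Big|,
\]
where $I$ runs over the subintervals of $(Y,Y']$. The key estimate is the following.

\begin{prop}\label{primes}
There is an absolute constant $c_0\ge1$ with the following property. Let $\CQ$ be a set of positive integers up to $Q$, let $\CL^{2/3}\le Y<Y'\le z$ and $t\ge1/z$, and let $k\le3\CL$ be a positive integer. Then
\[
\sum_{q\in\CQ}\#\{\chi\md q:\ U(\chi;Y,Y')>t\}
\le z^5Q^2\Big(\frac{c_0k}{Y\ell t^2}\Big)^k+z^5QD(\CQ)\Big(\frac{c_0\log(eY'/Y)}{\ell t}\Big)^{2k}.
\]
\end{prop}

We first explain how it is used.

\begin{proof}[Deduction of parts {\rm(b)} and {\rm(c)} of Theorem \ref{truncation} from part {\rm(a)} and Proposition \ref{primes}]
An integer $n$ with $y<P^+(n)\le z$ can be written uniquely as $n=pr$ with $p=P^+(n)$. Hence
\[
\sum_{\substack{n\le w\\y<P^+(n)\le z}}\frac{\chi(n)e(n\alpha)}n
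=\sum_{P^+(r)\le z}\frac{\chi(r)}r\sum_{\substack{y<p\le z\\P^+(r)\le p\le w/r}}\frac{\chi(p)e(pr\alpha)}p .
\]
The inner sum is over an interval of primes, and $\sum_{P^+(r)\le z}1/r\ll\ell$. Therefore
\begin{equation}\label{S to U}
S_y(\chi)\le S_z(\chi)+O\big(\ell\,U(\chi;y,z)\big).
\end{equation}
The $Q^{9/10}$ exceptions in part (a) are negligible in both (b) and (c), so we may assume that $S_z(\chi)\le1/\CL$.

\medskip

(b) Let $\CQ$ be the set of primes up to $Q$. For $j\ge0$, put
\[
v_j=2^jV,\qquad Y_j=K\ell e^{v_j},\qquad t_j=\frac V{2^j\ell},\qquad k_j=\Big\lceil\frac{2K}{v_j}\Big\rceil .
\]
Thus $Y_0=y$. We use only those $j$ for which $Y_j<z$. For these we have $v_j\le101\ell$. It follows that there are $O(\log\ell)$ of them, that $t_j\ge1/z$, and that $k_j\le3K/v_j\le K$ provided $V_0\ge3$.

We apply Proposition \ref{primes} with $Y=Y_j$, $Y'=\min\{Y_{j+1},z\}$, $t=t_j$ and $k=k_j$. If $V_0$ is large enough, then
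\[
\frac{c_0k_j}{Y_j\ell t_j^2}=\frac{c_0k_j4^j}{KV^2e^{v_j}}\le c_0v_j^2e^{-v_j}\le e^{-v_j/2},
\]
and the $k_j$-th power of this is at most $e^{-K}$. Moreover, $\log(eY'/Y)\le1+v_j\le2v_j$, so that
\[
\Big(\frac{c_0\log(eY'/Y)}{\ell t_j}\Big)^{2k_j}\le(2c_04^j)^{6K/(2^jV)}\le e^{O(K/V)},
\]
uniformly in $j$. We sum over $j$ and use Lemma \ref{divisors}. Apart from at most $\CL^{O(1)}(Q^2e^{-K}+Qe^{O(K/V)})$ characters, we find that
\[
U(\chi;y,z)\le\sum_{j\ge0}t_j=\frac{2V}\ell .
\]
For the remaining characters, \eqref{S to U} gives $S_y(\chi)\ll V$.

\medskip

(c) Let $\CQ$ be the set of all positive integers up to $Q$. We apply Proposition \ref{primes} with $Y=y$, $Y'=z$, $t=\ell^{-3}$ and $k=\lceil2\CL/V\rceil\le\CL$. Since $V\ge20\log\ell$, we have
\[
\Big(\frac{c_0k}{y\ell t^2}\Big)^k\le(c_0\ell^5e^{-V})^k\le e^{-kV/2}\le\frac1Q .
\]
Also
\[
\Big(\frac{c_0\log(ez/y)}{\ell t}\Big)^{2k}\le\ell^{8k}\le Q^{O(\log\ell/V)}.
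\]
By Lemma \ref{divisors} and the assumption $V\le\ell$, we conclude that $U(\chi;y,z)\le\ell^{-3}$ with at most $Q^{1+O(\log\ell/V)}$ exceptions. Then \eqref{S to U} gives $S_y(\chi)\ll\ell^{-2}$.
\end{proof}

Proposition \ref{primes} rests on the following form of the larger sieve.

\begin{lemma}\label{larger sieve}
Let $\CQ$ be a set of positive integers up to $Q$, and let $(a_n)$ be complex numbers supported on $1\le n\le\exp(\CL\ell^2)$. Then
\[
\sum_{q\in\CQ}\ \sum_{\chi\md q}\Big|\sum_na_n\chi(n)\Big|^2\le Q^2\sum_n|a_n|^2+QD(\CQ)\Big(\sum_n|a_n|\Big)^2.
\]
\end{lemma}

\begin{proof}
By orthogonality, the left side is at most
\[
Q\sum_{n,n'}|a_na_{n'}|\cdot\#\{q\in\CQ:\ q\mid n-n'\}.
\]
The number of such $q$ is at most $Q$ if $n=n'$, and at most $D(\CQ)$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{primes}]
Write $F(\chi)=\sum_{p\in I}\chi(p)e(p\beta)/p$. Its derivative with respect to $\beta$ has modulus at most $2\pi z$. So rounding $\beta$ to a multiple of $z^{-3}$ changes $F(\chi)$ by at most $2\pi z^{-2}\le t/2$. There are $z^3$ such multiples modulo $1$, and at most $z^2$ possibilities for the set of primes in $I$. It is therefore enough to fix $I$ and $\beta$, count the characters with $|F(\chi)|>t/2$, and multiply the result by $z^5$.

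Write $F(\chi)^k=\sum_na_n\chi(n)$, with coefficients independent of $\chi$. They are supported on $n\le z^{3\CL}\le\exp(\CL\ell^2)$. Each $n$ is an ordered product of $k$ primes in at most $k!$ ways, and so
\[
\sum_n|a_n|^2\le k!\Big(\sum_{p>Y}\frac1{p^2}\Big)^k
\qquad\text{and}\qquad
\sum_n|a_n|\le\Big(\sum_{Y<p\le Y'}\frac1p\Big)^k .
\]
Since $\log Y\gg\ell$, these two sums over primes are $\ll1/(Y\ell)$ and $\ll\log(eY'/Y)/\ell$, respectively. We insert these bounds in Lemma \ref{larger sieve}, use $k!\le k^k$, and divide by $(t/2)^{2k}$. This proves the proposition.
\end{proof}

It remains to deal with the large primes.

\begin{proof}[Proof of Theorem \ref{truncation}{\rm(a)}]
Let $N=2^iz\le W$ with $i\ge0$. For $N<w\le2N$ and $\beta\in[0,1]$, put
\[
F(\chi)=\sum_{\substack{N<b\le w\\P^-(b)>z}}\frac{\chi(b)e(b\beta)}b .
\]
Moving $\beta$ by at most $1/(N\CL^4)$, and $w$ by at most $N/\CL^4$, changes $F(\chi)$ by $O(\CL^{-4})$. Up to this error, we may restrict $(\beta,w)$ to a grid of $O(N\CL^8)$ points.

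Fix a point of the grid, and let $k$ be the least integer with $N^k\ge Q^2$. Then $N^k\le Q^3$, so $k\le3\CL/(100\ell)$ and $(2N)^k\le Q^4$. Write $F(\chi)^k=\sum_{n\le(2N)^k}a_n\chi(n)$. We have $|a_n|\le r(n)/N^k$, where $r(n)$ counts the representations $n=b_1\cdots b_k$ with $N<b_j\le2N$ and $P^-(b_j)>z$ for each $j$. Clearly $\sum_nr(n)\le N^k$. If $r(n)>0$, then $n$ has at most $4\CL/(100\ell)$ prime factors, counted with multiplicity. Hence
\[
r(n)\le k^{\CL/(25\ell)}\le Q^{1/25},\qquad\text{and so}\qquad\sum_n|a_n|^2\le\frac{Q^{1/25}}{N^k}.
\]
The multiplicative large sieve \cite[Theorem 7.13]{IK} now gives
\[
\sum_{q\le Q}\ \sum_{\substack{\chi\md q\\ \chi\ \mathrm{primitive}}}|F(\chi)|^{2k}\le\big(Q^2+(2N)^k\big)\sum_n|a_n|^2\le2^{k+1}Q^{1/25}.
\]
Thus $|F(\chi)|>\CL^{-3}$ for at most $2^{k+1}\CL^{6k}Q^{1/25}\le Q^{0.22+o(1)}$ primitive characters. Summing over the grid and over $N$, we obtain at most $Q^{0.22+2/3+o(1)}\le Q^{9/10}$ exceptional characters.

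There are $O(\CL)$ values of $N$. So every other primitive character satisfies
\[
\sum_{\substack{1<b\le w\\P^-(b)>z}}\frac{\chi(b)e(b\beta)}b\ll\frac1{\CL^2}\qquad(w\le W,\ \beta\in\R).
\]
An integer $n$ with $P^+(n)>z$ factors uniquely as $n=ab$ with $P^+(a)\le z<P^-(b)$ and $b>1$. Therefore
\[
S_z(\chi)\ll\frac1{\CL^2}\sum_{P^+(a)\le z}\frac1a\ll\frac\ell{\CL^2},
\]
which is at most $1/\CL$ for large $Q$.
\end{proof}

\section{Many odd characters with large $M(\chi)$: proof of the lower bound in Theorem \ref{main}}\label{sec lower}

We use the resonance method \cite{Sou,AMMP}. Restricting to odd characters introduces negative terms, and we remove them by discarding a few primes, as in \cite[\S4.2]{LV}.

\begin{prop}\label{resonance}
For all but $O(Q^{2/3})$ primes $q\in(Q/2,Q]$, the following holds. For every integer $y$ with $\sqrt\CL\le y\le\CL\ell/16$, at least $qe^{-5y/\ell}$ odd characters $\chi\md q$ satisfy
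\[
|L_W(\chi)|\ge e^\gamma\log y-O(1).
\]
\end{prop}

\begin{proof}[Deduction of the lower bound in Theorem \ref{main}]
If $\chi$ is odd, then integrating \eqref{polya} over $\alpha\in[0,1]$ gives
\[
\int_0^1\sum_{n\le\alpha q}\chi(n)\,d\alpha=\frac{\CG(\chi)}{\pi i}L_W(\overline\chi)+O\Big(\frac{\sqrt q}\CL\Big).
\]
Together with \eqref{LW}, this shows that both $m(\chi)$ and $e^{-\gamma}|L(1,\chi)|$ are at least $e^{-\gamma}|L_W(\chi)|-O(1)$. With $\kappa$ as in \eqref{kappa}, apply Proposition \ref{resonance} with $y=\lfloor\kappa\ell/16\rfloor$. Since $qe^{-5y/\ell}\ge qe^{-\kappa}=R$, we obtain
\[
\min\{m_R(q),\lambda_R(q)\}\ge\log(\kappa\ell)-O(1).
\]
This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resonance}]
Fix $y$. For $p\le y$ let $J_p=\lfloor y/p\rfloor$, and let $\CM$ be the set of divisors of $\prod_{p\le y}p^{J_p-1}$. Then
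\begin{equation}\label{size M}
\log|\CM|\le\sum_{p\le y}\log\frac yp=\int_2^y\frac{\pi(u)}u\,du\le\frac{2y}{\log y}\le\frac{4y}\ell .
\end{equation}
In particular, $|\CM|\le Q^{1/4}$. Every $a\in\CM$ satisfies $\log a\le y\sum_{p\le y}(\log p)/p\ll\CL\ell^2$. So if $a,b\in\CM$ and $1\le n\le W$, then $na+b$ has at most $\CL^2$ prime factors, and so does $a-b$ when $a\ne b$.

We discard the primes $q$ for which two distinct elements of $\CM$ are congruent modulo $q$. There are at most $\CL^2Q^{1/2}$ of these. We also discard those for which
\[
E_q:=\sum_{n\le W}\frac1n\,\#\{(a,b)\in\CM^2:\ q\mid na+b\}
\]
exceeds $|\CM|$. The sum of $E_q$ over all primes $q$ is at most $\CL^3|\CM|^2$, so there are at most $\CL^3Q^{1/4}$ of these. Letting $y$ vary, we discard $O(Q^{2/3})$ primes in all.

Let $q\in(Q/2,Q]$ be any other prime. Put $A(\chi)=\sum_{a\in\CM}\chi(a)$ and
\[
\Sigma_0=\frac2{q-1}\sum_{\chi\ \mathrm{odd}}|A(\chi)|^2,\qquad
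\Sigma_1=\frac2{q-1}\sum_{\chi\ \mathrm{odd}}\mathrm{Re}(L_W(\chi))\,|A(\chi)|^2 .
\]
For $a$ and $b$ coprime to $q$, the average of $\chi(a)\overline\chi(b)$ over the odd characters equals $\pm1$ if $a\equiv\pm b\md q$, and it vanishes otherwise. Hence $\Sigma_0\le|\CM|$, and
\[
\Sigma_1\ge\sum_{n\le W}\frac1n\,\#\{a\in\CM:\ na\in\CM\}-E_q .
\]
Only $y$-smooth $n$ occur in the last sum. By Lemma \ref{rankin}, we may drop the condition $n\le W$ at a cost of $O(|\CM|)$. The completed sum equals
\[
|\CM|\prod_{p\le y}\sum_{j=0}^{J_p-1}\frac{1-j/J_p}{p^j}
\ge|\CM|\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\Big(1-\frac1{(p-1)J_p}\Big),
\]
where we obtained the inequality by adding the non-positive terms with $j\ge J_p$. Since $(p-1)J_p\ge y/4$, the product on the right is at least
\[
(e^\gamma\log y-O(1))\Big(1-\frac{4\pi(y)}y\Big)\ge e^\gamma\log y-O(1).
\]
Thus there is an absolute constant $C_2$ such that, with $\mu=e^\gamma\log y-C_2>0$, we have $\Sigma_1\ge(\mu+1)|\CM|$. Consequently,
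\[
\frac2{q-1}\sum_{\chi\ \mathrm{odd}}\big(\mathrm{Re}(L_W(\chi))-\mu\big)|A(\chi)|^2=\Sigma_1-\mu\Sigma_0\ge|\CM| .
\]
Each summand is at most $\CL|\CM|^2$, and it can be positive only if $|L_W(\chi)|>\mu$. So at least $(q-1)/(2\CL|\CM|)$ odd characters have $|L_W(\chi)|>\mu$. By \eqref{size M} and the assumption $y\ge\sqrt\CL$, this number is at least $qe^{-5y/\ell}$.
\end{proof}

\section{The structure of character sums: proof of Theorems \ref{structure}, \ref{all moduli} and \ref{even}}\label{sec structure}

There are at most $Q$ primitive characters of conductor up to $\sqrt Q$, and we count them among the exceptions. So we may assume throughout this section that $\sqrt Q<q\le Q$, and hence that $\log_2q=\ell+O(1)$.

\begin{proof}[Proof of Theorem \ref{structure}]
Apply Theorem \ref{truncation}(c) with $V=\epsilon\ell$. With an acceptable number of exceptions, we have
\begin{equation}\label{small S}
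S_y(\chi)\ll1/\ell^2 .
\end{equation}
Part (1) now follows from \eqref{polya smooth} and Lemma \ref{rankin}. Part (2) follows from \eqref{L smooth}, because the Euler product there has modulus at least $\prod_{p\le y}(1+1/p)^{-1}\gg1/\ell$.

For part (3), suppose first that $x\le W$. Partial summation gives
\[
\Big|\sum_{\substack{n\le x\\P^+(n)>y}}\chi(n)\Big|\le2xS_y(\chi)\ll\frac x{\ell^2}.
\]
If $x>W$, then both sums in part (3) are $O(x/\CL)$: the first by the P\'olya--Vinogradov inequality, and the second by Lemma \ref{rankin}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{all moduli} and \ref{even}]
Take $V=\sqrt\ell$ and $y=\CL e^V$, so that $\log y=(1+o(1))\log_2q$. By Theorem \ref{truncation}(c), the bound \eqref{small S} holds with $Q^{1+o(1)}$ exceptions. For the remaining characters, \eqref{basic} gives the two upper bounds in Theorem \ref{all moduli}. The lower bound follows from \eqref{L smooth}, since
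\[
\prod_{p\le y}\Big(1+\frac1p\Big)^{-1}\sim\frac{\pi^2}{6e^\gamma\log y}.
\]
Finally, if $q$ is prime and $\chi$ is even, then \eqref{polya smooth} and Lemma \ref{smooth part}(b) give $m(\chi)\le(1/\sqrt3+o(1))\log y$. This proves Theorem \ref{even}.
\end{proof}

\end{document}
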